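\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FP}{{\mathbb P}}
\newcommand{\FQ}{{\mathbb Q}}
\newcommand{\FR}{{\mathbb R}}
\newcommand{\FE}{{\mathbb E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\Club}{{\rm Club}}
\newcommand{\cp}{\mathop{\rm cp}\nolimits}
\newcommand{\cf}{\mathop{\rm cf}\nolimits}
\newcommand{\ran}{\mathop{\rm ran}\nolimits}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\Ptail}{\FP_{\rm tail}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{MainQuestion}[theorem]{Main Question}
\newtheorem{MainTheorem}[theorem]{Main Theorem}
\newtheorem{MainCorollary}[theorem]{Main Corollary}

\title{Prescribing the Supercompactness of a Class of Strongly Compact Cardinals}
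\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apter and Hamkins asked whether any given class of supercompact cardinals can be made strongly compact but not supercompact, by forcing which preserves the other supercompact cardinals and creates no new strongly compact or supercompact cardinals. They proved this for classes of finite Cantor--Bendixson rank. We show that the answer is yes for every class. More generally, over a model of GCH, we determine exactly which assignments of regular degrees of supercompactness to the supercompact cardinals can be realized while all of these cardinals remain strongly compact. The only restriction is a nesting condition which is necessary in ZFC.
\end{abstract}

\section{Returning to the Main Question}\label{s1}

A supercompact cardinal is strongly compact, and it has been known for half a century that the converse can fail. Given a universe with many supercompact cardinals, one may therefore ask how freely forcing can remove their supercompactness while keeping their strong compactness. The earlier work on this problem falls into four groups.

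\begin{enumerate}
\item {\it Measurable limits.} Menas \cite{Me74} proved that a measurable limit of strongly compact cardinals is strongly compact, and that the least such limit is not supercompact.

\item {\it One cardinal.} Magidor \cite{Ma76} turned a strongly compact cardinal into the least measurable cardinal. A later argument of his, presented in \cite{AC1} and \cite{AH}, preserves strong compactness by composing a supercompactness embedding with a normal ultrapower. Hamkins \cite{H00} showed that any strongly compact cardinal can keep its strong compactness while acquiring a club of nonmeasurable cardinals.

\item {\it Degrees of supercompactness.} Hamkins and Shelah \cite{HS} can make a cardinal $\nu$ supercompact but not $\nu^+$ supercompact (see also Carmody \cite{Ca}), but their forcing destroys strong compactness. Apter \cite{A95} obtained finitely many strongly compact cardinals with limited supercompactness. In \cite{AH}, degrees such as $\kappa^+$ or $\kappa^{++}$ are obtained throughout a class, provided there is no supercompact limit of supercompact cardinals.

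\item {\it Classes of cardinals.} Apter \cite{A97} realized arbitrary patterns of supercompact and non-supercompact strongly compact cardinals, at the cost of destroying many supercompact cardinals. Apter and Hamkins \cite{AH} then asked for exact control.
\end{enumerate}

Throughout, $\K$ is the class of supercompact cardinals of the ground model $V$. The question of \cite{AH} is the following.

\begin{MainQuestion}\label{mq}
Let $\A\subseteq\K$. Is there a forcing extension, with no new strongly compact or supercompact cardinals, in which the members of $\A$ are strongly compact but not supercompact and the members of $\K-\A$ are supercompact?
\end{MainQuestion}

The Main Theorem of that paper reads as follows.

\begin{theorem}[Apter and Hamkins]\label{ah}
Suppose $\A\subseteq\K$ contains none of its limit points. Then there is an extension as in Main Question~\ref{mq} with these further properties. Its strongly compact cardinals are the members of $\K$ and the measurable limits of $\K$. Every measurable limit of $\A$ at which GCH holds remains measurable and still satisfies GCH. According to our choice, either every member of $\A$ is strong or every member of $\A$ contains a club of nonmeasurable cardinals.
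\end{theorem}

By applying this finitely many times, Apter and Hamkins answered the question for classes of finite Cantor--Bendixson rank, without the last clause. To our knowledge this has remained the best result. Their forcing is a product over disjoint intervals, so it cannot treat a cardinal together with unboundedly many of its predecessors in one step.

We remove all restrictions on $\A$, and we also prescribe how much supercompactness each cardinal keeps. Say that $\kappa$ has {\it degree} $\nu$ if it is $\nu$ supercompact but not $\nu^+$ supercompact, and degree $\infty$ if it is supercompact. (Being $\kappa$ supercompact means being measurable.)

\begin{MainTheorem}\label{main}
Assume GCH. Let $d$ assign to each $\kappa\in\K$ either a regular cardinal $d(\kappa)\ge\kappa$ or the value $\infty$. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $d$ is {\em nested}: if $\gamma<\kappa$ are in $\K$ and $\kappa\le d(\gamma)$, then $d(\kappa)\le d(\gamma)$.
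\item[\rm(2)] There is a cofinality preserving forcing extension in which every $\kappa\in\K$ is strongly compact and has degree $d(\kappa)$.
\end{enumerate}
The extension in {\rm(2)} can be taken to satisfy GCH and to have no new measurable, strongly compact or supercompact cardinals. Moreover, every measurable limit of $\K$ remains strongly compact in it, and $\kappa\in\K$ remains strong iff there is no $\gamma\in\K$ with $\gamma<\kappa\le d(\gamma)<\infty$.
\end{MainTheorem}

No definability is required of $d$, and $d(\kappa)$ may lie beyond many other members of $\K$. The simplest case answers the Main Question.

\begin{MainCorollary}\label{mc}
The answer to Main Question~\ref{mq} is yes, for every $\A\subseteq\K$ and without any assumption of GCH. The extension can be chosen so that GCH holds, each $\kappa\in\A$ is strong but not $\kappa^+$ supercompact, and every measurable limit of $\K$ remains strongly compact.
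\end{MainCorollary}

\begin{corollary}\label{full}
Theorem~\ref{ah}, with all of its conclusions, holds for every class $\A\subseteq\K$.
\end{corollary}

The proof rests on destroying supercompactness reversibly. We add a stationary subset of $d(\kappa)^+$ which does not reflect at the suprema of the small models in Magidor's characterization of supercompactness \cite{Ma71}. A Cohen subset of $\kappa$ changes which models count, and we arrange that it restores the supercompactness of $\kappa$. Strong compactness then follows from Magidor's argument in (2) of the list above. The iteration is not directed closed, so the main work is to find master conditions (Lemma~\ref{master}).

Several ingredients are borrowed. The lottery sums and the club forcing come from \cite{H00}, and the use of stationary partitions to recognize a model from its supremum comes from Solovay \cite{So}. Non-reflecting stationary sets are used to limit compactness in \cite{AS}, and small embeddings are related to stationary reflection in \cite{BF}. Our notion of completeness is modelled on Shelah's notion for countable models \cite[Chapter V]{Sh}. For other models in which supercompactness depends on whether a Cohen subset is added, see \cite{A15}.

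We end this section with conventions and background. We work in G\"odel--Bernays set theory with global choice, which can be forced without adding sets. Unlike \cite{AH}, we write $q\le p$ when $q$ is stronger. All posets are taken to be separative. A poset is {\it ${\le}\sigma$-strategically closed} if the player who moves at even and limit stages can always continue the descending game of length $\sigma+1$, and {\it ${<}\alpha$-strategically closed} if this holds for all $\sigma<\alpha$. The {\it lottery sum} of a set of posets is their disjoint union with a new top element, so that a generic filter selects one summand and is generic for it. We refer to \cite{Cu} for Easton support iterations and the lifting of embeddings. We use these known facts.

\begin{enumerate}
\item[(F1)] If $\gamma$ is ${<}\kappa$ supercompact and $\kappa>\gamma$ is $\nu$ supercompact, then $\gamma$ is $\nu$ supercompact. If $\gamma$ is ${<}\kappa$ supercompact (respectively ${<}\kappa$ strong) and $\kappa>\gamma$ is strong, then $\gamma$ is supercompact (respectively strong). Every supercompact cardinal is a limit of strong cardinals. See \cite{K} and \cite{AC2}.

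\item[(F2)] If $\kappa$ is measurable, $\theta$ supercompact or $\theta$ strong, then this is witnessed by some $j:V\to M$ such that $\kappa$ fails to have the same property in $M$. One takes $j(\kappa)$ minimal.

\item[(F3)] Suppose a forcing has a {\it closure point at $\omega$}, that is, it adds a Cohen real and is ${\le}\omega$-strategically closed thereafter. By \cite{H03}, it creates no measurable or supercompact cardinals, and every countably complete ultrafilter of the extension on a set of $V$ restricts to an ultrafilter lying in $V$. By Ketonen \cite{Ke}, a regular $\delta$ is strongly compact iff every regular $\lambda\ge\delta$ carries a uniform $\delta$-complete ultrafilter. So the forcing does not make $\delta$ strongly compact, provided no regular $\lambda\ge\delta$ acquires cofinality below $\delta$.
\end{enumerate}

A poset is {\it chain closed below $\alpha$} if every descending sequence of length $\mu^+$, where $\mu$ is a singular cardinal and $\mu^+<\alpha$, has a lower bound.

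A transitive model $N$ of ZFC without power set is {\it correct} if it is closed under $\omega$-sequences, its regular cardinals are really regular, and each set of ordinals of cofinality $\omega$ which $N$ thinks is stationary in a regular uncountable cardinal is really stationary. Every $H_\chi$ with $\chi$ regular and uncountable is correct. A ${\le}\omega$-strategically closed forcing adds no $\omega$-sequences and preserves stationary sets of cofinality $\omega$. Hence:

\begin{enumerate}
\item[(F4)] Suppose $N$ embeds elementarily into a large $H_\chi$, and $g$ is $N$-generic for a forcing which in $N$ is ${\le}\omega$-strategically closed and preserves cofinalities. If $N[g]$ is correct, then so is $N$.
\end{enumerate}

Let $\gamma$ be inaccessible. A poset $\FQ$ is {\it $\gamma$-complete} if there are a regular $\chi>\gamma$ and a parameter $z$, with $\FQ,z\in H_\chi$, such that the following holds.
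\begin{quote}
Suppose $N$ is transitive, $|N|<\gamma$, and $e:N\to H_\chi$ is elementary with $e(\cp e)=\gamma$ and $\FQ,z\in\ran e$. If $g\subseteq e^{-1}(\FQ)$ is $N$-generic and $N[g]$ is correct, then $e''g$ has a lower bound in $\FQ$.
\end{quote}
Whether $(\chi,z)$ is such a {\it witness} depends only on $H_\chi$. If it is one, then so is $(\chi',\langle\chi,z\rangle)$ for every regular $\chi'>|H_\chi|$, as one sees by restricting $e$ to the preimage of $H_\chi$. A lottery sum of $\gamma$-complete posets is $\gamma$-complete: let the parameter be a function choosing a witness for each summand.

\section{Two Preliminary Propositions}\label{s2}

Our first proposition is an abstract form of Magidor's argument for preserving strong compactness. The second supplies the forcing which limits supercompactness.

\begin{prop}\label{p1}
Suppose $\kappa$ is measurable, $2^\kappa=\kappa^+$, and $\Add(\kappa,1)$ forces that $\kappa$ is $\nu$ strongly compact. Then $\kappa$ is $\nu$ strongly compact.
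\end{prop}

\begin{prop}\label{p2}
Assume GCH. Let $\lambda=\nu^+$ with $\nu$ regular and uncountable, and let $B\subseteq\lambda$ be a set of inaccessible cardinals. There are a poset $\FQ(\lambda,B)$ of size $\lambda$ and a parameter $w$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $\FQ(\lambda,B)$ is ${<}\lambda$-strategically closed and chain closed below $\lambda$.
\item[\rm(b)] After forcing with $\FQ(\lambda,B)$, and after any further forcing which adds no subsets of $\lambda$, no member of $B$ is $\lambda$ supercompact.
\item[\rm(c)] Let $\gamma<\lambda$ and let $\chi$ be large and regular. Suppose $N$ is correct, $|N|<\gamma$, and $e:N\to H_\chi$ is elementary with $e(\cp e)=\gamma$, $w\in\ran e$ and $e(\bar\lambda)=\lambda$. If $g$ is $N$-generic for the preimage of $\FQ(\lambda,B)$, then $e''g$ has a lower bound, unless both $\gamma\in B$ and $H_{\bar\lambda}\subseteq N$.
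\end{enumerate}
\end{prop}

The last condition in (c) is what makes the forcing reversible. A model which misses even one small set is no obstacle to a lower bound.

\begin{proof}[Proof of Proposition~\ref{p1}]
Let $i:V\to M$ be the ultrapower by a normal measure on $\kappa$. The poset $\Add(i(\kappa),1)^M$ is $\kappa^+$-closed in $V$, and $M$ has only $|i(\kappa^+)|=\kappa^+$ dense subsets of it. So there is an $M$-generic $c$ for it in $V$. By elementarity, $M[c]$ has a fine $i(\kappa)$-complete ultrafilter $U^*$ on $i(P_\kappa(\nu))$, since $c$ does not change this set. Let
$$U=\{X\subseteq P_\kappa(\nu): i(X)\in U^*\}.$$
This is an ultrafilter in $V$. It is $\kappa$-complete because $\cp i=\kappa$. It is fine because $i(\{x:\beta\in x\})=\{x:i(\beta)\in x\}\in U^*$ for each $\beta<\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
Fix a bijection $h:\lambda\to H_\lambda$ and a partition $\vec E=\langle E_i:i<\lambda\rangle$ of the ordinals of cofinality $\omega$ below $\lambda$ into stationary sets. Let $w=\langle\lambda,B,h,\vec E\rangle$. For $\xi<\lambda$ of uncountable cofinality, put
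$$x_\xi=\{i<\lambda: E_i\cap\xi\text{ is stationary in }\xi\}.$$
Let $S$ be the set of those $\xi$ for which there are a regular cardinal $\lambda'$ and an elementary $\pi:H_{\lambda'}\to H_\lambda$ such that
$$\ran\pi=h''x_\xi,\qquad \sup\pi''\lambda'=\xi,\qquad \pi(\cp\pi)\in B.$$
Here $\cf\xi=\lambda'$, and by elementarity $\lambda'$ is the successor of a regular cardinal.

A condition in $\FQ(\lambda,B)$ is a function $t:\beta\to2$, with $\beta<\lambda$, such that for every $\xi\in S$ with $\xi\le\beta$, the set $\{\eta<\xi:\cf\eta=\omega,\ t(\eta)=1\}$ is nonstationary in $\xi$. The order is end-extension. A condition may be extended by one arbitrary bit or by any number of zeros. So the poset is separative, and the generic function has domain $\lambda$.

For (a), let the second player always append a $0$, taking the union first at limit stages. At a limit stage these zeros occupy a club in the domain of the union, so the union is a condition. If $\mu$ is singular, a descending sequence of length $\mu^+<\lambda$ either stabilizes or has a union whose domain has cofinality $\mu^+$. Such an ordinal is not in $S$, so the union is again a condition.

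For (b) and (c) we use Solovay's observation. Suppose $e$ is an elementary embedding, $\bar\lambda$ is an uncountable regular cardinal, $e$ is continuous at ordinals of cofinality $\omega$ below $\bar\lambda$, and $\xi=\sup e''\bar\lambda$. Then $e''\bar\lambda$ is $\omega$-closed and unbounded in $\xi$, and so is the preimage in $\bar\lambda$ of any club in $\xi$. Thus $e$ maps stationary subsets of $\bar\lambda$ of cofinality $\omega$ to stationary subsets of $\xi$, and $e''\bar\lambda$ meets every stationary subset of $\xi$ of cofinality $\omega$. Now suppose $\vec F$ partitions the ordinals of cofinality $\omega$ below $\bar\lambda$ into $\bar\lambda$ many stationary sets. If $e(\vec F)_i$ contains some $e(\eta)$, then $i=e(\bar\imath)$ for the $\bar\imath$ with $\eta\in F_{\bar\imath}$. Hence
\begin{equation}\label{sol}
\{i: e(\vec F)_i\cap\xi\text{ is stationary in }\xi\}=e''\bar\lambda.
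\end{equation}

To prove (b), let $T$ be the set of ordinals of cofinality $\omega$ at which the generic function has value $1$. Then $T\cap\xi$ is nonstationary for every $\xi\in S$. But $T$ is stationary. Indeed, given a name for a club, take a descending $\omega$-sequence of conditions whose lengths interleave with ordinals forced into the club. Its union is a condition, and we append a $1$.

Work in a further extension with no new subsets of $\lambda$. There $T$ and all the $E_i$ are stationary. Also $H_\lambda$ is unchanged, so $S$ satisfies the same definition. Suppose $j$ is a $\lambda$ supercompactness embedding into $M$ with critical point $\kappa\in B$, and let $\xi=\sup j''\lambda<j(\lambda)$. As $M$ is closed under $\lambda$-sequences, it is correct about stationarity in $\xi$. By (\ref{sol}), the set $x_\xi$ computed in $M$ from $j(\vec E)$ is $j''\lambda$. So $\pi=j\rest H_\lambda\in M$ witnesses that $\xi\in j(S)$. But $j(T)\cap\xi$ contains the stationary set $j''T$, which contradicts elementarity.

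To prove (c), note that $t=\bigcup e''g$ has domain $\xi=\sup e''\bar\lambda<\lambda$, and all its proper initial segments are conditions. If $\xi\notin S$, then $t$ is a lower bound. Suppose instead that $\pi:H_{\lambda'}\to H_\lambda$ witnesses $\xi\in S$. Since $N$ is correct, (\ref{sol}) applies to $e$ and gives $x_\xi=e''\bar\lambda$. Therefore $\ran\pi=h''x_\xi=e''(H_{\bar\lambda})^N$. By uniqueness of the transitive collapse, $H_{\lambda'}=(H_{\bar\lambda})^N$ and $\pi=e\rest H_{\lambda'}$. So $\lambda'=\bar\lambda$, $H_{\bar\lambda}\subseteq N$, and $\gamma=\pi(\cp\pi)\in B$.
\end{proof}

\section{Proving the Main Theorem and Its Corollaries}\label{s3}

\begin{proof}[Proof of Main Theorem~\ref{main}]
Suppose (2) holds and $\gamma<\kappa\le d(\gamma)$. In the extension $\gamma$ is ${<}\kappa$ supercompact, so by (F1) it is at least as supercompact as $\kappa$. Thus $d(\kappa)\le d(\gamma)$, and (1) holds.

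Now assume that $d$ is nested. Put $\infty^+=\infty$, let $\Lambda=\{d(\kappa)^+:d(\kappa)<\infty\}$, and let $B_\lambda=\{\kappa\in\K:d(\kappa)^+=\lambda\}$ for $\lambda\in\Lambda$. For the sake of Corollary~\ref{full}, we carry along a class $\C\subseteq\K$ of limit points of $\K$. For the Main Theorem itself, $\C=\emptyset$.

For inaccessible $\alpha$, let $\Club(\alpha)$ consist of the closed bounded subsets of $\alpha$ containing no measurable cardinal of $V$, ordered by end-extension. It has size $\alpha$. It is ${<}\alpha$-strategically closed, since a player who jumps above $\sigma$ meets only singular suprema in a game of length $\sigma+1$. It is chain closed below $\alpha$, since an ordinal of cofinality $\mu^+$ is not measurable. It is $\gamma$-complete for inaccessible $\gamma<\alpha$, since $\sup\bigcup e''g$ exceeds $\gamma$ and has cofinality below $\gamma$. The poset $\Add(\alpha,1)$ also has all these properties.

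Let $b(\alpha)$ be the least strong cardinal of $V$ above $\alpha$. Call $\alpha$ a {\it lottery stage} if in $V$ it is a Mahlo limit of strong cardinals, it is not in $\K$ but lies below a member of $\K$, and the interval $[\alpha,b(\alpha)]$ is disjoint from $\Lambda$. This interval is the {\it window} of $\alpha$. By (F1), it contains no member of $\K$ and no other lottery stage. In $V[G_\alpha]$, call a poset $\FQ$ {\it admissible at $\alpha$} if
\begin{itemize}
\item $\FQ$ is $\Club(\alpha)$, or is $\FR$ or $\FR\times\Add(\alpha,1)$ for some ${\le}\alpha$-strategically closed $\FR$;
\item $\FQ$ preserves cofinalities and GCH, and is chain closed below $\alpha$; and
\item $\FQ$ is $\gamma$-complete for every $\gamma\in\K\cap\alpha$.
\end{itemize}
The trivial forcing, $\Add(\alpha,1)$ and $\Club(\alpha)$ are admissible.

Let $\FP$ be the Easton support iteration with the following nontrivial stages.
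\begin{itemize}
\item At stage $\omega$, add a Cohen real.
\item At a lottery stage $\alpha$, force with the lottery sum of all admissible posets in $H_{b(\alpha)}^{V[G_\alpha]}$.
\item At $\lambda\in\Lambda$, force with $\FQ(\lambda,B_\lambda)$ as defined in $V[G_\lambda]$.
\item At $\kappa\in\C$, force with $\Club(\kappa)$.
\end{itemize}
The third clause needs GCH in $V[G_\lambda]$, which Lemma~\ref{arith} provides by simultaneous induction. At each stage $\alpha>\omega$, the forcing is ${<}\alpha$-strategically closed and chain closed below $\alpha$. It follows that for regular $\sigma$, the forcing after $\FP_{\sigma+1}$ is ${\le}\sigma$-strategically closed. In particular, $\FP$ preserves ZFC and has a closure point at $\omega$. If $\delta$ is a Mahlo limit of strong cardinals, then $\FP_\delta$ has size $\delta$ and is $\delta$-c.c. Let $G$ be $V$-generic for $\FP$.

\begin{lemma}\label{arith}
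$\FP$ and its initial segments preserve cofinalities and GCH.
\end{lemma}

\begin{proof}
We use induction on the length of the iteration. Let $\sigma$ be regular. If $\sigma$ lies in no window, then $\FP_{\sigma+1}$ has a dense subset of size at most $\sigma$, by the usual count for Easton iterations under GCH. If $\sigma$ lies in the window of $\alpha$, then $\FP_{\sigma+1}$ is $\FP_\alpha$ followed by an admissible poset, and both preserve cofinalities and GCH. In either case, the regular cardinals above $\sigma$ remain regular in $V[G_{\sigma+1}]$, and $\mu^\sigma\le\mu^+$ holds there for all cardinals $\mu\ge\sigma$. Later stages add no $\sigma$-sequences. As $\sigma$ was arbitrary, cofinalities are preserved, GCH holds at regular cardinals, and $2^\mu=\mu^{\cf\mu}=\mu^+$ for singular $\mu$.
\end{proof}

By Lemma~\ref{arith} and (F3), $\FP$ creates no measurable, strongly compact or supercompact cardinals.

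For $\kappa\in\K-\C$ and regular $\nu\ge\kappa$, factor $\FP_{\nu+1}$ as $\FP_\kappa*\dot\FR_{\kappa,\nu}$. There is no forcing at stage $\kappa$. So in $V[G_\kappa]$, the poset $\FR_{\kappa,\nu}$ is the Easton support iteration over the stages in $(\kappa,\nu]$, and it is ${\le}\kappa$-strategically closed. It is chain closed below $\kappa$, because lower bounds can be taken coordinatewise. The same chain closure holds for its product with $\Add(\kappa,1)$, and both posets preserve cofinalities and GCH.

\begin{lemma}\label{master}
Let $\kappa\in\K-\C$, let $\nu\ge\kappa$ be regular, and let $\gamma\in\K$ with $\gamma\le\kappa$. In $V[G_\kappa]$,
\begin{enumerate}
\item[\rm(a)] $\FR_{\kappa,\nu}$ is $\gamma$-complete if $d(\gamma)^+\notin(\kappa,\nu]$;
\item[\rm(b)] $\FR_{\kappa,\nu}\times\Add(\kappa,1)$ is always $\gamma$-complete.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=V[G_\kappa]$ and $\FR=\FR_{\kappa,\nu}$. The iterands at lottery stages and at stages in $\C$ are forced to be $\gamma$-complete. Let $z$ list $\kappa$, the iteration, names for witnesses to this completeness, and names for the parameters $w$ at the stages in $\Lambda$. Let $\chi$ be a sufficiently large regular cardinal.

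Suppose that in $W$ we are given $e:N\to H_\chi$ as in the definition of completeness. In case (a) we have a generic $g$ for $\bar\FR=e^{-1}(\FR)$ with $N[g]$ correct. In case (b) we have a generic $g\times c$ with $N[g][c]$ correct. In both cases, every model $N[g\rest\beta]$ is correct by (F4). In case (b), $e''c$ is a directed family of size less than $\kappa$ and has a lower bound. So it suffices to find a lower bound $q$ for $e''g$.

The support of $q$ will be $\bigcup_{p\in g}\supp e(p)$. This is a union of fewer than $\gamma$ Easton subsets of $(\kappa,\nu]$, so it is an Easton set. We define $q(\alpha)$ by recursion, maintaining $q\rest\alpha\le e(p)\rest\alpha$ for all $p\in g$. Let $\alpha$ be in the support, and let $H$ be $W$-generic for $\FR\rest\alpha$ with $q\rest\alpha\in H$. It is enough to show that in $W[H]$ the set
$$X=\{e(p)(\alpha)^H:p\in g\}$$
has a lower bound in the stage $\alpha$ forcing. Since $H$ adds no $\kappa$-sequences, the models $N[g\rest\beta]$ are still correct in $W[H]$.

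\medskip\noindent{\it Case 1: $\alpha=e(\bar\alpha)$ for some $\bar\alpha$.} Then $e$ lifts to $e^*:N[g\rest\bar\alpha]\to H_\chi^{W[H]}$, and $X$ is the pointwise image of the generic filter which $g$ induces at stage $\bar\alpha$. If $\alpha$ is a lottery stage or lies in $\C$, then a witness to the $\gamma$-completeness of the iterand is in $\ran e^*$, and $N[g\rest(\bar\alpha+1)]$ is correct. So $X$ has a lower bound.

If $\alpha\in\Lambda$, then Proposition~\ref{p2}(c) gives a lower bound unless $\gamma\in B_\alpha$ and $H_{\bar\alpha}\subseteq N[g\rest\bar\alpha]$. In case (a), $\gamma\notin B_\alpha$ by hypothesis. In case (b), the set $\bigcup c$ belongs to $H_{\bar\alpha}$, because $e^{-1}(\kappa)<\bar\alpha$, and by genericity it is not in $N[g]$. So in both cases there is a lower bound.

\medskip\noindent{\it Case 2: $\alpha\notin\ran e$.} Choose $p_0\in g$ with $\alpha\in e(a)$, where $a=\supp p_0$. Let $\mu\in N$ be least with $\alpha<e(\mu)$. Then $e''\mu\subseteq\alpha$ and $\alpha\in e(a\cap\mu)$, so $a\cap\mu$ is unbounded in the limit ordinal $\mu$. Since $a$ is an Easton set of cardinals and GCH holds, $\mu$ is a singular cardinal of $N$. By correctness it is really a singular cardinal, and $N$ computes $\mu^+$ correctly. Note that $\mu^+<\gamma<\alpha$.

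In $N$, each proper initial segment of $\bar\FR\rest\mu$ has size less than $\mu$, since every window ends before the next stage. So we may fix in $N$ an enumeration $\langle r_i:i<\mu^+\rangle$ of $\bar\FR\rest\mu$. Since $\alpha<e(\mu)$, the name $e(p)(\alpha)$ depends only on $p\rest\mu$. Thus $X=\bigcup_{i<\mu^+}X_i$, where
$$X_i=\{e(r_k)(\alpha)^H: k<i,\ r_k\in g\rest\mu\}.$$

We claim that each $X_i$ has a lower bound in $X$. In $N$, list $\{r_k:k<i\}$ as $\langle s_\zeta:\zeta<\mu\rangle$. For $\delta\in a$ we have $\sup(a\cap\delta)<\delta$, and the stage $\delta$ forcing is ${<}\delta$-distributive. By strengthening all coordinates in $a\cap\mu$ at once, we see that the conditions $p$ with the following property are dense:
\begin{quote}
for all $\delta\in a\cap\mu$ and $\zeta<\sup(a\cap\delta)$, the condition $p\rest\delta$ forces that $p(\delta)$ either extends $s_\zeta(\delta)$ or is incompatible with it.
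\end{quote}
Take such a $p$ in $g$. Suppose $s_\zeta\in g\rest\mu$, and let $p'\in g$ extend both $p$ and $s_\zeta$. Then in $N$, for all $\delta\in a\cap\mu$ with $\zeta<\sup(a\cap\delta)$,
$$p'\rest\delta\Vdash p(\delta)\le s_\zeta(\delta).$$
We may apply the $e$-image of this statement to $\delta=\alpha$. Indeed, there is $\beta\in a$ with $\zeta<\beta<\mu$, and then $e(\zeta)<e(\beta)\in e(a)\cap\alpha$. Since $e(p')\rest\alpha\in H$, we obtain $e(p)(\alpha)^H\le e(s_\zeta)(\alpha)^H$. So $e(p)(\alpha)^H$ is a lower bound for $X_i$, as claimed.

As $\mu^+$ is regular, every subset of $X$ of size at most $\mu$ has a lower bound in $X$. Also $|X|\le\mu^+$. So there is a descending sequence of length $\mu^+$ in $X$ such that every member of $X$ is extended by some term. The stage $\alpha$ forcing is chain closed below $\alpha$, so $X$ has a lower bound.
\end{proof}

\begin{lemma}\label{stage}
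Let $\delta$ be a member of $\K$ or a measurable limit of $\K$. Let $j:V\to M$ have critical point $\delta$, and suppose $\delta$ is not supercompact in $M$. Then $\delta$ is a lottery stage of $j(\FP)$. Below a condition selecting a summand $\FQ$ at that stage, $j(\FP_\delta)$ factors as $\FP_\delta*\dot\FQ*\dot\FP_{\rm tail}$, where $\Ptail$ is ${\le}b^M(\delta)$-strategically closed.
\end{lemma}

\begin{proof}
In $M$, the cardinal $\delta$ is a Mahlo limit of strong cardinals, it is not in $j(\K)$, and it lies below a member of $j(\K)$. Also $b^M(\delta)<j(\delta)$. Suppose $\lambda\in j(\Lambda)\cap[\delta,b^M(\delta)]$, say $\lambda=j(d)(\gamma)^+$. The interval $[\delta,b^M(\delta)]$ contains no member of $j(\K)$, so $\gamma<\delta$. Then $\lambda=j(d(\gamma)^+)$ is in the range of $j$, which is impossible because $\delta\le\lambda<j(\delta)$. So $\delta$ is a lottery stage in $M$. The factorization follows, since $j$ fixes $\FP_\beta$ for $\beta<\delta$ and the next stage after $\delta$ lies beyond $b^M(\delta)$.
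\end{proof}

\begin{lemma}\label{lift}
Let $\kappa\in\K-\C$ and let $\nu\ge\kappa$ be regular. Suppose that either $\FQ=\FR_{\kappa,\nu}$ and $\nu\le d(\kappa)$, or $\FQ=\FR_{\kappa,\nu}\times\Add(\kappa,1)$. Then over $V[G_\kappa]$, the poset $\FQ$ forces that $\kappa$ is $\nu$ supercompact.
\end{lemma}

\begin{proof}
We first check that $\FQ$ is $\gamma$-complete for every $\gamma\in\K$ with $\gamma\le\kappa$. In the second case this is Lemma~\ref{master}(b). In the first case, suppose $d(\gamma)^+>\kappa$. Then $\kappa\le d(\gamma)$, so $\nu\le d(\kappa)\le d(\gamma)$ because $d$ is nested. Thus $d(\gamma)^+\notin(\kappa,\nu]$, and Lemma~\ref{master}(a) applies. In particular, $\FQ$ meets the conditions for admissibility at $\kappa$.

Let $(\chi,z)$ witness $\kappa$-completeness. Take a regular $\theta$ far above $\nu$, $|\FQ|$, $\chi$ and the witnesses for all $\gamma<\kappa$. By (F2), there is a $\theta^+$ supercompactness embedding $j:V\to M$ such that $\kappa$ is not $\theta^+$ supercompact in $M$. By GCH, $\kappa$ is $\theta$ supercompact in $M$, so (F1) gives $b^M(\kappa)>\theta$. The models $V[G_\kappa]$ and $M[G_\kappa]$ have the same $H_\theta$. So $\FQ$ is a summand at stage $\kappa$ in $M[G_\kappa]$, and Lemma~\ref{stage} applies.

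Let $g$ be $V[G_\kappa]$-generic for $\FQ$, and force further to add a generic $H\subseteq\Ptail$. Then $j$ lifts to
$$j:V[G_\kappa]\to M^*=M[G_\kappa][g][H].$$
Put $N=H_\chi^{V[G_\kappa]}$. Both $g$ and $e=j\rest N$ belong to $M^*$. There $|N|<j(\kappa)$, and $N[g]$ is the true $H_\chi$, so it is correct. By elementarity, $(j(\chi),j(z))$ witnesses in $M^*$ that $j(\FQ)$ is $j(\kappa)$-complete. Therefore $j''g$ has a lower bound in $j(\FQ)$.

Force below this bound and lift $j$ to $V[G_\kappa][g]$. The seed $j''\nu$ induces a normal fine ultrafilter on the $P_\kappa(\nu)$ of $V[G_\kappa][g]$, of size at most $\theta$. The additional forcing $\Ptail*j(\dot\FQ)$ is ${\le}\theta$-strategically closed in $M[G_\kappa][g]$. It is so in $V[G_\kappa][g]$ as well, since $M[G_\kappa][g]$ is closed under $\theta$-sequences there. So the ultrafilter already lies in $V[G_\kappa][g]$.
\end{proof}

\begin{lemma}\label{degree}
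In $V[G]$, every $\kappa\in\K-\C$ is strongly compact and has degree $d(\kappa)$.
\end{lemma}

\begin{proof}
Let $\nu\ge\kappa$ be regular. Then $\nu^{<\kappa}=\nu$, and the forcing after $\FP_{\nu+1}$ adds no $\nu$-sequences. So $\nu$ supercompactness and $\nu$ strong compactness of $\kappa$ pass from $V[G_{\nu+1}]$ to $V[G]$. By Lemma~\ref{lift}, $\kappa$ is therefore $\nu$ supercompact in $V[G]$ whenever $\nu\le d(\kappa)$. If $d(\kappa)<\infty$, then Proposition~\ref{p2}(b), applied at stage $d(\kappa)^+$, shows that $\kappa$ is not $d(\kappa)^+$ supercompact.

Now let $\nu\ge\kappa$ be any regular cardinal. By Lemma~\ref{lift}, $\kappa$ is measurable in $V[G_\kappa]$, and hence in $V[G_{\nu+1}]$. These two models have the same $\Add(\kappa,1)$. By Lemma~\ref{lift} again, this poset forces over $V[G_{\nu+1}]$ that $\kappa$ is $\nu$ supercompact. Proposition~\ref{p1} shows that $\kappa$ is $\nu$ strongly compact in $V[G_{\nu+1}]$, and hence in $V[G]$.
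\end{proof}

\begin{lemma}\label{limits}
Every measurable limit $\delta$ of $\K$ is strongly compact in $V[G]$.
\end{lemma}

\begin{proof}
Since $\delta$ is a limit of $\K-\C$, Lemma~\ref{degree} and Menas' theorem reduce the problem to showing that $\delta$ remains measurable. By the first clause in the definition of admissibility, $V[G]$ has the same subsets of $\delta$ as an intermediate model $V[G_\delta][g]$, where $g$ is generic for a poset $\FE$ which is trivial, $\Add(\delta,1)$ or $\Club(\delta)$. It suffices to show that $\delta$ is measurable in $V[G_\delta][g]$.

Let $j:V\to M$ be a normal ultrapower such that $\delta$ is not measurable in $M$. Using Lemma~\ref{stage}, select $\FE$ at stage $\delta$. The model $M[G_\delta][g]$ is closed under $\delta$-sequences in $V[G_\delta][g]$, and it has $|j(\delta^+)|=\delta^+$ dense subsets of $\Ptail$. Playing the strategy for $\Ptail$ for $\delta^+$ steps, we build a generic filter in $V[G_\delta][g]$ and lift $j$ to $V[G_\delta]$.

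If $\FE$ is nontrivial, then $\bigcup g$ is a condition in $j(\FE)$ below $j''g$, once we add the top point $\delta$ in the case of $\Club(\delta)$. This point is allowed because $\delta$ is not measurable in $M$. In the same way as before, we build a generic filter for $j(\FE)$ below this condition. So $j$ lifts to $V[G_\delta][g]$ inside that model.
\end{proof}

\begin{lemma}\label{strong}
A cardinal $\kappa\in\K-\C$ is strong in $V[G]$ if there is no $\gamma\in\K$ with $\gamma<\kappa\le d(\gamma)<\infty$. If there is such a $\gamma$ in $\K-\C$, then $\kappa$ is not strong in $V[G]$.
\end{lemma}

\begin{proof}
If $\gamma\in\K-\C$ is as described, then in $V[G]$ it is ${<}\kappa$ supercompact but not supercompact. So $\kappa$ is not strong, by (F1).

Suppose there is no such $\gamma$ in $\K$. Fix $\eta=\beth_\eta>\kappa$ and a regular $\nu>\eta$. Let $\FR=\FR_{\kappa,\nu}$, and let $g\subseteq\FR$ be the filter given by $G$. By Lemma~\ref{master}(a), $\FR$ is $\gamma$-complete for every $\gamma\in\K\cap\kappa$. Take $\theta=\beth_\theta$ of cofinality greater than $\kappa$, far above $\nu$, $|\FR|$ and the witnesses. By (F2), there is a $\theta$ strongness extender embedding $j:V\to M$ such that $\kappa$ is not $\theta$ strong in $M$. Here $M^\kappa\subseteq M$, and every member of $M$ has the form $j(F)(s)$ with $s\in V_\theta$ and $F$ a function on $V_\kappa$. Since $\kappa$ is ${<}\theta$ strong in $M$, (F1) gives $b^M(\kappa)>\theta$. So by Lemma~\ref{stage} we may select $\FR$ at stage $\kappa$, and $\Ptail$ is ${\le}\theta$-strategically closed in $M[G_\kappa][g]$.

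Each dense open subset of $\Ptail$ in this model has a name $j(F)(s)$ with $F:V_\kappa\to V_{\kappa+1}$. For a fixed $F$, the dense open sets named in this way form a family of size at most $\theta$ in the model, so their intersection is dense. There are only $\kappa^+$ functions $F$. Also $M[G_\kappa][g]$ is closed under $\kappa$-sequences in $V[G_\kappa][g]$, since $\FP_\kappa$ is $\kappa$-c.c.\ and $\FR$ adds no $\kappa$-sequences. We may therefore build a generic filter for $\Ptail$ in $V[G_\kappa][g]$ and lift $j$ to $V[G_\kappa]$.

Since $\FR$ is ${\le}\kappa$-distributive and the functions $F$ have domains of size $\kappa$, the set $j''g$ generates a generic filter for $j(\FR)$; see \cite[Section 15]{Cu}. So $j$ lifts to $V[G_{\nu+1}]$ inside that model. Its target contains $V_\theta$, $G_\kappa$ and $g$, so $\kappa$ is $\eta$ strong in $V[G_{\nu+1}]$. The remaining forcing adds no $\nu$-sequences, so a witnessing extender still witnesses this in $V[G]$.
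\end{proof}

With $\C=\emptyset$, Lemmas~\ref{arith} and \ref{degree}--\ref{strong} give (2) and all the additional assertions of the Main Theorem.
\end{proof}

We turn to the corollaries.

\begin{proof}[Proof of Main Corollary~\ref{mc}]
First add a Cohen real, and then force GCH by the usual Easton iteration adding a Cohen subset to each successor cardinal. This preserves all measurable and supercompact cardinals \cite{J,Me76}. It has a closure point at $\omega$, and at each Mahlo $\delta$ it factors as a $\delta$-c.c.\ forcing followed by a $\delta$-closed one. By (F3), it creates no measurable, strongly compact or supercompact cardinals.

Now put $d(\kappa)=\kappa$ for $\kappa\in\A$ and $d(\kappa)=\infty$ for $\kappa\in\K-\A$. The relation $\gamma<\kappa\le d(\gamma)$ can hold only when $d(\gamma)=\infty$. So $d$ is nested, and the Main Theorem gives the required extension, in which every member of $\K$ is strong.
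\end{proof}

\begin{proof}[Proof of Corollary~\ref{full}]
We use two facts from Section 3 of \cite{AH}. The forcing of Theorem~\ref{ah} has a closure point at $\omega$. So does its preliminary part $\FP^*$, which preserves all supercompact cardinals and all measurable limits of $\K$ at which GCH holds, and after which every strongly compact cardinal is a member or a limit of $\K$. We begin by forcing GCH as in the preceding proof.

To make the members of $\A$ strong, force with $\FP^*$ and then apply Main Corollary~\ref{mc}. The measurable limits of $\K$ survive both steps, and GCH holds at the end. The second step creates no strongly compact cardinals. So the strongly compact cardinals of the final model are exactly the members and the measurable limits of $\K$, and by (F3) and Menas' theorem these were strongly compact in $V$.

To obtain clubs, force with our iteration $\FP$, taking $d$ to be constantly $\infty$ and $\C$ to be the class of members of $\A$ which are limit points of $\A$. By (F3), each member of $\C$ acquires a club of nonmeasurable cardinals, so it is no longer supercompact. By Lemmas~\ref{arith}, \ref{degree} and \ref{limits}, GCH holds, the supercompact cardinals are the members of $\K-\C$, and the measurable limits of $\K$ remain measurable.

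Now apply the club version of Theorem~\ref{ah} to $\A-\C$, which contains none of its limit points. The classes $\A-\C$ and $\K-\C$ have the same limit points as $\A$ and $\K$, respectively. So the measurable limits of $\A$, including the members of $\C$, remain measurable and still satisfy GCH, and hence are strongly compact. No measurable cardinals are created, so the clubs added earlier still avoid the measurable cardinals. The other conclusions are given directly by Theorem~\ref{ah}.
\end{proof}

We close by noting two limits of these results. First, the Main Theorem prescribes degrees which are attained at a regular cardinal. It does not treat singular degrees, or cardinals which are ${<}\lambda$ supercompact but not $\lambda$ supercompact for a limit cardinal $\lambda$. Regularity is what makes $\FQ(\lambda,B)$ chain closed, as Case 2 of Lemma~\ref{master} requires.

Second, suppose every strongly compact cardinal of $V$ is a member or a limit of $\K$, as in the models of \cite{AS}. Then the extensions of the Main Theorem and the Main Corollary have exactly the same strongly compact cardinals as $V$. We do not claim to preserve strongly compact cardinals of any other kind. The Main Question does not ask for this, and the forcing of \cite{AH} destroys them by design. We do not know whether they can always be preserved as well.

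\end{document}
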